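\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{main}{Main Theorem}
\newtheorem*{corA}{Corollary A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thm4}{Theorem 4}

\newcommand{\Hth}{\mathsf{H}^3}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ft}{\mathsf{F}_2}
\newcommand{\PSLtC}{\mathsf{PSL}(2,\C)}
\newcommand{\SLtC}{\mathsf{SL}(2,\C)}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\area}{\mathsf{area}}
\newcommand{\Teich}{\mathfrak{T}}
\newcommand{\ZZ}{\mathfrak{Z}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\tS}{\widetilde S}
\newcommand{\tN}{\widetilde N}

\begin{document}

\title[Minimal surfaces and Bowditch's conditions]
{Minimal surfaces and Bowditch's conditions for isometric actions of
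surface groups on hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A representation $\rho$ of a closed oriented surface group in $\PSLtC$
satisfies \emph{Bowditch's conditions} if simple closed curves have positive
translation length and only finitely many have length below any given bound.
Such representations are expected to be quasi-Fuchsian. We prove this, in
every genus and without assuming discreteness, when each $\rho$-equivariant
minimal surface is immersed and is either stable or nondegenerate of odd index.
In particular $\rho$ is quasi-Fuchsian if its minimal surface is unique.

For a torus with one orbifold point the hypothesis on minimal surfaces holds
automatically. This yields a proof, free of computation, of Bowditch's
conjecture for the once-punctured torus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The mapping class group of a surface acts on the spaces of isometric actions
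of its fundamental group on hyperbolic space. Where this action is proper, one
expects a geometric structure to be responsible. For the rank two free group
$\Ft$ acting on the hyperbolic plane, Goldman~\cite{Gol03} and
Goldman-McShane-Stantchev-Tan~\cite{GMST} trace the domains of discontinuity
back to Fricke spaces of hyperbolic surfaces, possibly with a cone point.

We take up the same question for a closed oriented surface $S$ of genus
$g\ge2$ and for hyperbolic $3$-space $\Hth$. Here the expected structures are
the quasi-Fuchsian metrics on $S\times\R$. The difficulty is that a
representation in a domain of discontinuity could have dense image, so that
there is no $3$-manifold to work in. We construct one out of equivariant
surfaces of constant mean curvature.

\subsection{Bowditch's conditions}
Let $\pi=\pi_1(S)$ and let $\pi\xrightarrow{\rho}\PSLtC$ be a representation.
Write $\ell_\rho(\gamma)$ for the translation length of $\rho(\gamma)$. Say
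that $\rho$ satisfies the \emph{BQ-conditions} if:
\begin{itemize}
\item $\ell_\rho(\gamma)>0$ for every essential simple closed curve $\gamma$;
\item for each $L$, only finitely many isotopy classes of simple closed curves
have $\ell_\rho(\gamma)\le L$.
\end{itemize}
These conditions hold for the \emph{simple-stable} (or \emph{simple Anosov})
representations, which form an open set upon which $\Mod(S)$ acts properly
(Tholozan-Wang~\cite{TW}). This set contains quasi-Fuchsian space. The action
does not extend properly across the boundary of quasi-Fuchsian space (see
Souto-Storm~\cite{SS} and the discussion in~\cite{TW}), but that leaves room
for other components. Whether they exist is the case $d=2$ of a question
in~\cite{TW}; compare also Goldman~\cite{Gol06}.

Bowditch~\cite{Bow} introduced the conditions for the once-punctured torus and
conjectured that they characterize quasi-Fuchsian groups.
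Tan-Zhang-Zhang~\cite{TZZ} recently proved his conjecture. Their argument
deforms traces along the Farey tree, and depends on thirteen bounds verified by
interval arithmetic. To our knowledge the analogous statement is open for
every closed surface.

\subsection{Equivariant minimal surfaces}
By a \emph{minimal surface} for $\rho$ we mean a $\rho$-equivariant branched
minimal immersion $\tS\to\Hth$, up to isotopy of $S$. These are the critical
points of the energy function $E_\rho$ on Teichm\"uller space, which is proper
under the BQ-conditions. Hence at least one exists. The \emph{index} of an
immersed minimal surface is the number of negative eigenvalues of its Jacobi
operator on $S$. The surface is \emph{stable} if its index is zero, and
\emph{nondegenerate} if $0$ is not an eigenvalue.

The classical way to deduce discreteness from a minimal surface is due to
Uhlenbeck~\cite{Uhl}. If the principal curvatures lie in $(-1,1)$, the normal
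exponential map is a diffeomorphism, $\rho$ is quasi-Fuchsian, and the minimal
surface is unique. Huang-Lowe~\cite{HL} study the borderline case and
quasi-Fuchsian manifolds just beyond it. Once a principal curvature exceeds
$1$, focal points appear and this construction of the $3$-manifold stops.

\subsection{The Main Theorem}
Our result needs no bound on curvature, and allows any number of minimal
surfaces. Call a minimal surface \emph{admissible} if it is immersed and is
either stable, or nondegenerate of odd index.

\begin{main}
Let $S$ be a closed oriented surface of genus $g\ge2$. Suppose that
$\pi\xrightarrow{\rho}\PSLtC$ satisfies the BQ-conditions and that all its
minimal surfaces are admissible. Then $\rho$ is quasi-Fuchsian.
\end{main}

\begin{corA}
Suppose that $\rho$ satisfies the BQ-conditions. Then:
\begin{itemize}
\item If $\rho$ has only one minimal surface, it is quasi-Fuchsian.
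\item If $g=2$ and $\rho$ is not quasi-Fuchsian, it has an unstable immersed
minimal surface whose Jacobi operator has at least two nonpositive eigenvalues.
\end{itemize}
\end{corA}

\noindent
Thus, in the presence of the BQ-conditions, the uniqueness which is a
conclusion of Uhlenbeck's theorem can replace her hypothesis.

We do not prove the full conjecture for closed surfaces. What remains is the
case of representations having a minimal surface which is branched, or
unstable and degenerate, or of positive even index.

The proof also applies to orbifolds. When Teichm\"uller space has complex
dimension one, plurisubharmonicity of the energy rules out the last two
possibilities. For the torus, the Gauss-Bonnet theorem and the sign of the
commutator trace rule out the first.

\begin{corB}
Let $\Ft\xrightarrow{\rho}\SLtC$ have commutator trace $k$, and suppose that
the primitive elements of $\Ft$ satisfy the BQ-conditions.
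\begin{itemize}
\item If $k=-2\cos(\pi/n)$ for an integer $n\ge2$, then $\rho$ induces a
discrete embedding of $\langle X,Y\mid[X,Y]^n\rangle$ in $\PSLtC$.
\item If $k=-2$, then $\rho$ is quasi-Fuchsian.
\end{itemize}
\end{corB}

\noindent
The second statement is the theorem of Tan-Zhang-Zhang~\cite{TZZ}; only its
proof is new.

Here is the idea. Push a stable minimal surface to one side through surfaces
of constant mean curvature $h>0$, and continue this family as far as possible.
The surfaces need not move monotonically. Nevertheless each of them bounds,
together with the initial surface, an immersed product region. Either $h\to1$,
and these regions become arbitrarily thick, or the family returns to another
minimal surface. In this way the minimal surfaces are arranged in chains. Only
a chain which becomes arbitrarily thick at both ends contributes positively to
the Euler characteristic of Teichm\"uller space. Since that Euler
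characteristic is $1$, such a chain exists, and it forces $\rho$ to be
discrete.

Several ingredients have precedents. Counting minimal surfaces by a degree
goes back to Tomi-Tromba~\cite{TT} and White~\cite{Whi}. Persistence of
mean-convex Alexandrov immersions under deformation appears, in other
settings, in Anderson~\cite{And}, Hauswirth-Kilian-Schmidt~\cite{HKS} and
Lambert--M\"ader-Baumdicker~\cite{LMB}. Our catenoid barriers are modeled on
those of Hoffman-Meeks~\cite{HM}.

\section*{Notation and terminology}

To treat orbifolds at the same time, let $\Gamma$ be a cocompact Fuchsian group
acting on the oriented disc $\tS$. Let $\pi\unlhd\Gamma$ be torsion-free of
finite index and put $S=\tS/\pi$. In the Main Theorem, $\Gamma=\pi$. Denote the
Teichm\"uller space of $\Gamma$ by $\Teich$. It is a contractible complex
submanifold of the Teichm\"uller space of $S$. Integrals and areas are taken
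over $S$.

A representation $\Gamma\xrightarrow{\rho}\PSLtC$ is \emph{non-elementary} if
it preserves no point of $\Hth\cup\partial\Hth$ and no geodesic. We fix such a
$\rho$. Maps $\tS\to\Hth$ are smooth and $\rho$-equivariant, and functions and
tensor fields on $\tS$ are $\Gamma$-invariant. In \S\ref{sec:slabs} only the
subgroup $\pi$ is used.

In an oriented local coordinate $z=x+iy$, an immersion $f$ has unit normal
$\nu$ in the direction of $f_x\times f_y$. Denote its second fundamental form
by $A$ and the average of its principal curvatures by $H$. The sign is such
that a sphere has $H>0$ for the outward normal. The \emph{graph} of a function
$u$ is the map $\exp_f(u\nu)$. Its mean curvature $H(u)$ satisfies
\begin{equation}\label{eq:jacobi}
2H(u)=2H+Ju+O\big(\Vert u\Vert_{C^2}^2\big),\qquad J:=-\Delta+2-|A|^2 .
\end{equation}
Denote the eigenvalues of the \emph{Jacobi operator} $J$ on invariant functions
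by $\lambda_1<\lambda_2\le\cdots$, and a positive first eigenfunction by
$\varphi$.

\section{Surfaces of constant mean curvature}

In this section we realize the equivariant surfaces of constant mean curvature
$h\in(-1,1)$ as the zeros of a family of vector fields on $\Teich$.

\subsection{A convex functional}
For $X\in\Teich$, let $E(X,f)=\frac12\int|df|^2$. Let $V(f)$ be the integral
over $S\times[0,1]$ of the volume form pulled back by an equivariant homotopy
from a fixed reference map to $f$. By Stokes' theorem $V(f)$ is independent of
the homotopy and unchanged by isotopies of $S$. For $|h|<1$, define
\[ \Phi_h(X,f):=E(X,f)-2hV(f). \]
Its critical points for fixed $X$ are called \emph{$h$-maps}. They are the
solutions of
\begin{equation}\label{eq:hmap}
\nabla_xf_x+\nabla_yf_y+2h\,f_x\times f_y=0 .
\end{equation}
For a vector field $W$ along $f$, put
\begin{align*}
P(W)&:=|\nabla_xW|^2+|\nabla_yW|^2+|W\times f_x|^2+|W\times f_y|^2,\\
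P_h(W)&:=P(W)-2h\big(\det(W,\nabla_xW,f_y)+\det(W,f_x,\nabla_yW)\big).
\end{align*}
The second derivative of $\Phi_h$ along a geodesic homotopy with velocity $W$
is $\int P_h(W)\,dx\,dy$. Since
$2|\det(W,\nabla_xW,f_y)|\le|\nabla_xW|^2+|W\times f_y|^2$, and similarly for
the other determinant,
\begin{equation}\label{eq:convex}
P_h(W)\ge(1-|h|)\,P(W).
\end{equation}

\begin{lem}\label{lem:hmaps}
For each $(X,h)$ there is at most one $h$-map $f_{X,h}$. The set
$\UU\subset\Teich\times(-1,1)$ where it exists is open and contains
$\Teich\times\{0\}$. On $\UU$, the map $f_{X,h}$ varies continuously in the
smooth topology, and
\[ F(X,h):=\Phi_h(X,f_{X,h}) \]
is real-analytic.
\end{lem}

\begin{proof}
Suppose $P(W)\equiv0$ and $W\not\equiv0$. Then $W$ is parallel and $df$ takes
values in $\R W$. The geodesic through $f(z)$ in the direction $W(z)$ is then
independent of $z$, hence $\rho$-invariant. This is excluded. Thus
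$\int P_h$ is positive definite by \eqref{eq:convex}, so $\Phi_h$ is strictly
convex along geodesic homotopies. Uniqueness follows.

For the same reason the linearization of \eqref{eq:hmap}, which is elliptic
and self-adjoint, is invertible. Represent a neighborhood of $X$ by a linear
family of smooth Beltrami differentials, and apply the analytic implicit
function theorem in H\"older spaces. Existence for $h=0$ is the theorem of
Donaldson~\cite{Don} and Corlette~\cite{Cor}.
\end{proof}

\noindent
The \emph{energy function} is $E_\rho(X):=F(X,0)=\min_fE(X,f)$.

\subsection{Conformal solutions}
Define the real-analytic set
\[ \ZZ:=\{(X,h)\in\UU\mid d_XF(X,h)=0\}. \]
By \eqref{eq:hmap}, the Hopf differential $\langle f_z,f_z\rangle dz^2$ of an
$h$-map is holomorphic. Since $V$ does not involve $X$, this differential
represents $d_XF$ up to a nonzero constant, just as for harmonic maps. Thus
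$(X,h)\in\ZZ$ exactly when $f=f_{X,h}$ is weakly conformal. We identify points
of $\ZZ$ with these maps.

Such a map is nonconstant and real-analytic. At any point, the lowest
nonconstant term of its Taylor series is harmonic and conformal. So, in
suitable coordinates,
\begin{equation}\label{eq:branch}
f(z)=(z^m,0)+O(|z|^{m+1})\in\C\times\R .
\end{equation}
The finitely many points with $m\ge2$ are the \emph{branch points}. Elsewhere
$f$ is an immersion with $H=h$, and its Gauss curvature is at most $h^2-1$.
Writing $b=\sum(m-1)$, the Gauss-Bonnet theorem gives
\begin{equation}\label{eq:GB}
(1-h^2)\,\area(f)\le2\pi\big(|\chi(S)|-b\big).
\end{equation}

\begin{prop}\label{prop:compact}
Suppose $E_\rho$ is proper. Then $\ZZ\cap\{|h|\le h_0\}$ is compact for each
$h_0<1$.
\end{prop}

\begin{proof}
Take a sequence $(X_n,h_n)$ in this set, with maps $f_n$. By \eqref{eq:GB},
\[ E_\rho(X_n)\le E(X_n,f_n)=\area(f_n) \]
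is bounded. So we may assume that $(X_n,h_n)$ converges.

Differentiate \eqref{eq:hmap} with respect to $x$ and take the inner product
with $f_x$. The result is $\frac12\Delta|f_x|^2=P_h(f_x)\ge0$, and similarly
for $f_y$. Thus the energy density is subharmonic in conformal charts, and the
mean value inequality bounds $|df_n|$ uniformly. In particular, for fixed
$z_0$, each generator of $\Gamma$ moves $f_n(z_0)$ a bounded distance. As
$\rho$ fixes no point at infinity, $f_n(z_0)$ stays bounded. By elliptic
regularity a subsequence converges smoothly to a weakly conformal solution of
\eqref{eq:hmap}.
\end{proof}

\subsection{The two Hessians}
For minimal surfaces, the next lemma is the familiar comparison of area and
energy; compare Ejiri-Micallef~\cite{EM}.

\begin{lem}\label{lem:index}
If $f_{X,h}\in\ZZ$ is an immersion, then the Hessian of $F(\cdot,h)$ at $X$ and
the Jacobi operator $J$ have the same index and the same nullity.
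\end{lem}

\begin{proof}
Let $\mathcal Q(\sigma,W)$ be the Hessian of $\Phi_h$ in both variables, where
$\sigma$ ranges over a space of Beltrami differentials representing
$T_X\Teich$. Completing the square in $W$ expresses $\mathcal Q$ as the direct
sum of the Hessian of $F(\cdot,h)$ and the positive definite form $\int P_h$.

On the other hand, if an immersion has Beltrami coefficient $\mu$ relative to
the given conformal structure, then
\[ \Phi_h=(\area-2hV)+2\int\frac{|\mu|^2}{1-|\mu|^2}\,d\area . \]
Write $W=u\nu+df(v)$. The first variation of $\mu$ is
$\beta=\bar\partial v-\sigma+ua$, where $a$ is determined by the traceless part
of $A$. Therefore
\[ \mathcal Q=\int uJu+4\int|\beta|^2 . \]
The map $(\sigma,v)\mapsto\bar\partial v-\sigma$ is a bijection onto the smooth
Beltrami differentials. So $(u,\beta)$ are independent linear coordinates, and
$\mathcal Q$ is also the direct sum of $\int uJu$ and a positive definite form.
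\end{proof}

\section{Slabs}\label{sec:slabs}

Now we introduce the regions from which the $3$-manifold is assembled. The main
result of this section, Proposition~\ref{prop:persist}, says that they persist
along connected subsets of $\ZZ\cap\{h>0\}$.

\subsection{A relation between immersions}

\begin{definition}
Let $f_0,f_1$ be immersions. Write $f_0<f_1$ if there is an
orientation-preserving, $\pi$-equivariant local diffeomorphism
\[ \tN:=\tS\times[0,1]\xrightarrow{~D~}\Hth \]
which restricts to $f_i$ on $\tS\times\{i\}$. The compact manifold
$N=S\times[0,1]$, with the induced hyperbolic metric, is a \emph{slab} with
\emph{bottom} $f_0$ and \emph{top} $f_1$. Its \emph{thickness} is the distance
between its two boundary components.
\end{definition}

\noindent
The relation is unaffected by reparametrizing either surface by an isotopy. It
is transitive, since slabs can be glued along a common face. Reversing the
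orientation of $S$ reverses the relation and changes the sign of $H$. Hence each
statement below has a mirror image, with top and bottom exchanged.

\begin{lem}\label{lem:thick}
Suppose the bottom of a slab is minimal and the top has $H=h\in(0,1)$. Then its
thickness $\ell$ satisfies $\tanh\ell\ge h$.
\end{lem}

\begin{proof}
A shortest path from bottom to top is a geodesic, orthogonal to both, which
meets the boundary only at its ends. Parametrize it by arclength $s$, and let
$e_1,e_2$ be parallel orthonormal normal fields. Summing the second variations
of length for the fields $\cosh(s)e_i$ gives
\[ 0\le2\int_0^\ell\cosh(2s)\,ds-2h\cosh^2\ell
   =2\cosh^2\ell\,(\tanh\ell-h). \qedhere \]
\end{proof}

\subsection{Sweeping inward}
Let $\Omega\subset S$ be a compact subsurface on which $f$ is an immersion. Let
$\psi$ be a smooth function on $\Omega$, positive in the interior and vanishing
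with nonzero gradient on $\partial\Omega$. Put
\[ R_t:=\{(z,s)\mid z\in\Omega,\ 0\le s\le t\psi(z)\}. \]
Say that $\psi$ is a \emph{sweeping function} for $f$ if:
\begin{itemize}
\item $(z,s)\mapsto\exp_{f(z)}(-s\nu)$ is nonsingular on $R_1$;
\item the graph of $-t\psi$ has $H>0$ for all $t\in[0,1]$.
\end{itemize}
These conditions involve $f$ alone, and are open in the smooth topology.

\begin{lem}[The Sweeping Lemma]\label{lem:sweep}
Let $N$ be a slab with minimal bottom, whose top $f$ has $H>0$. Let $\psi$ be a
sweeping function for $f$. Then the inward normal exponential map of the top
embeds $R_1$ in $N$, and takes $R_1\cap\{s>0\}$ into the interior.
\end{lem}

\begin{proof}
Call this map $e$. Wherever it is defined on $R_1$ it is a local
diffeomorphism, as one sees by composing with $D$. By compactness, the set of
$t\in[0,1]$ for which the conclusion holds for $R_t$ is open, and it contains
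$0$. Suppose that $\tau$ is the first value for which it fails. Then $e$ is
still defined on $R_\tau$, since $N$ is compact. Let $\Sigma$ be the leaf
$\{s=\tau\psi>0\}$. A point of $R_\tau$ off $\Sigma$ lies in $R_t$ for some
$t<\tau$. So one of the following occurs:
\begin{itemize}
\item a point of $\Sigma$ maps to $\partial N$;
\item two points of $\Sigma$ have the same image.
\end{itemize}
(A point of $\Sigma$ cannot share its image with an interior point of $R_\tau$,
for then two interior points would do so.)

In either case a sheet of $e(\Sigma)$ touches a second sheet. Represent them as
graphs of functions $u_1,u_2$ over their common tangent plane in normal
coordinates, with height measured along the normal $\nu$ of the first sheet.
The swept region adjacent to the first sheet lies above it. In the first case,
$N$ lies above the second sheet. In the second case, the swept region adjacent
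to the second sheet lies below it, because $e$ is injective off $\Sigma$.

In both cases $u_2\le u_1$, and the second sheet has $H\ge0$ for the downward
normal. At the point of contact this gives $\Delta u_2\ge0$, whereas
$\Delta u_1=-2H<0$. This is impossible at a minimum of $u_1-u_2$.
\end{proof}

\begin{lem}\label{lem:openclosed}
Let $f_0$ be a minimal immersion. In the space of immersions $f$ with $H>0$,
the condition $f_0<f$ is open and closed for the smooth topology.
\end{lem}

\begin{proof}
Given $f$, choose $\delta>0$ and a neighborhood $\mathscr V$ of $f$ such that,
for all $f',f''\in\mathscr V$:
\begin{itemize}
\item the constant $\delta$ is a sweeping function for $f'$ on $S$;
\item the normal exponential map of $f'$ is nonsingular for $|s|\le\delta$;
\item up to isotopy, $f''$ is the graph over $f'$ of a function with
$|u|<\delta$.
\end{itemize}
Suppose $f_0<f'$. By Lemma~\ref{lem:sweep}, the slab contains an embedded collar
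of its top, of width $\delta$. Attach an outer collar of width $\delta$ and cut
along the graph of $u$. This shows $f_0<f''$. So the condition holds either
everywhere or nowhere on $\mathscr V$.
\end{proof}

\subsection{Branch points do not form}
A sequence of immersions in $\ZZ$ may converge to a branched surface. We show
that this does not happen to the tops of slabs.

\begin{lem}\label{lem:nobranch}
Let $f_0$ be a minimal immersion. Suppose $f_n\to f$ in $\ZZ\cap\{h>0\}$, where
each $f_n$ is an immersion with $f_0<f_n$. Then $f$ is an immersion.
\end{lem}

\begin{proof}
Let $N_n$ be the slabs, and $h_n\to h>0$ the mean curvatures. Suppose $f$ has a
branch point $p$. Use the ball model centered at $f(p)$, with metric
$|d\xi|^2/(1-|\xi|^2/4)^2$, and choose coordinates so that \eqref{eq:branch}
holds with $m\ge2$. We first find in $\tN_n$ a region which winds $m$ times
around the vertical axis, and then pull it into the axis.

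\smallskip
\emph{Step 1: A sweeping function.}
Choose a smooth positive function $\psi$ on the complement of the branch points
which, near each branch point $q$, equals the distance from $f(z)$ to $f(q)$.
We claim that there is $c\in(0,1)$ such that, for all small $r$, the function
$c(\psi-r)$ is a sweeping function for $f$ on $\{\psi\ge r\}$.

Let $z$ be close to a branch point, with $\psi(z)\ge r$, and magnify the metric
by $1/\psi(z)$. As $z$ tends to the branch point, \eqref{eq:branch} shows that
the picture near $z$ converges smoothly, up to rotation, to the plane
$\C\times\{0\}\subset\R^3$, with $\psi=|w|$, near a point where $|w|=1$. The
magnified value of $r$ stays in $[0,1]$. The graphs of $-t(\psi-r)$ converge
to cones of slope $t$, with mean curvature $t/(2\sqrt{1+t^2})$ over that point.
The derivative of this expression is positive on $[0,1]$.

Hence, in a neighborhood of the branch points which is independent of $r$, the
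normal map is nonsingular and the mean curvature increases with $t\in[0,1]$,
starting from $h$. On the compact remainder of $S$, both conditions hold for
$t\le c$ if $c$ is small, uniformly in $r$, because $h>0$. This proves the
claim.

For fixed $r$ and large $n$, the same function is a sweeping function for
$f_n$. By Lemma~\ref{lem:sweep}, the region $\{0<s<c(\psi-r)\}$ embeds in the
interior of $N_n$.

\smallskip
\emph{Step 2: A family of catenoids.}
Write points of $\R^3$ as $(w,-d)$ with $w\in\C$, and let
\[ \mathscr W:=\{0<d<c(|w|-1)\}. \]
For $0\le\theta<\pi$, let $A_\theta$ be the Euclidean minimal annulus of
revolution which leaves the circle $\{|w|=2,\ d=c/2\}$ at angle $\theta$ below
the outward horizontal direction, and ends where $|w|=\Lambda$. Thus $A_0$ is
flat. For $\theta>0$, the profile is a catenary
\[ |w|=a\cosh\big((d-d_\theta)/a\big),\qquad a=2\sin\theta, \]
traversed with $d$ increasing. For $\theta>\pi/2$ it passes through its waist,
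whose radius $a$ tends to $0$ as $\theta\to\pi$. The total increase of $d$ is at
most
\[ 2a\log(2\Lambda/a)\le4\log(2\Lambda)+2 . \]
Fix $\Lambda$ so large that $A_0$ and all the circles $\partial A_\theta$ lie in
a compact set $K\subset\mathscr W$. Denote by $\widehat K$ and
$\widehat A_\theta$ the preimages under the $m$-fold covering
$(\zeta,-d)\mapsto(\zeta^m,-d)$.

Place these objects in the ball model after multiplying by $r$. Substitute
$z=r^{1/m}\zeta$ and $s=rd$. As $r\to0$, the map
$r^{-1}\exp_{f(z)}(-s\nu)$ converges smoothly to the $m$-fold covering on a
neighborhood of $\widehat K$, and $\psi/r\to|\zeta|^m$. Choose $r$ small and
then $n$ large. Step 1 and the inverse function theorem provide a continuous
\emph{injection}
\[ \widehat K\xrightarrow{~j~}\mathsf{int}(\tN_n) \]
such that $D\circ j$ is the covering $\widehat K\to rK$.

A Euclidean minimal surface in the ball model has hyperbolic mean curvature at
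most $|\xi|/2$ in absolute value. The profiles of the $A_\theta$ have bounded
length, and $j(\widehat K)$ lies within $O(r)$ of the top. So, with $r$ small
enough, we may assume:
\begin{itemize}
\item every $rA_\theta$ has $|H|<h_n$;
\item every lift of $r\widehat A_\theta$ to $\tN_n$ which agrees with $j$ on the
boundary misses the bottom (by Lemma~\ref{lem:thick}).
\end{itemize}
Now keep $r$ and $n$ fixed.

\smallskip
\emph{Step 3: Lifting the family.}
The map $j$ lifts $r\widehat A_0$ to the interior of $\tN_n$. Since $N_n$ is
compact, this lift continues with $\theta$ until it first touches
$\partial\tN_n$. By uniqueness of lifts the boundary circles are lifted by $j$,
so they stay in the interior. The bottom is never reached. If an interior point
of the annulus touched the top, its mean curvature for the outward normal would
be at least $h_n$. So no contact occurs, and we obtain a continuous family of
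lifts $j_\theta$ for $0\le\theta<\pi$.

Let $\iota$ generate the deck group of $\widehat A_\theta\to A_\theta$. The set
of pairs $(\theta,y)$ with $j_\theta(\iota y)=j_\theta(y)$ is closed. It is open
because $D$ is locally injective. It contains no pair with $\theta=0$, because
$j$ is injective and $m\ge2$. By connectedness it is empty.

However, by compactness of $N_n$, the map $D$ is injective on all balls of some
fixed radius. For $\theta$ near $\pi$, the lifted waist is so short that it lies
in such a ball. Then $j_\theta\circ\iota=j_\theta$ on the waist, a contradiction.
\end{proof}

\begin{prop}\label{prop:persist}
Let $f_0$ be a minimal immersion and $C\subset\ZZ\cap\{h>0\}$ a connected set.
If one $f\in C$ is an immersion with $f_0<f$, then so is every $f\in C$.
\end{prop}

\begin{proof}
The set of such $f$ is open in $C$ by Lemma~\ref{lem:openclosed}, and closed by
Lemmas~\ref{lem:nobranch} and~\ref{lem:openclosed}.
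\end{proof}

\section{Chains of minimal surfaces}

This section is devoted to the following statement, whose hypotheses we assume
throughout.

\begin{thm4}
Let $\Gamma\xrightarrow{\rho}\PSLtC$ be non-elementary. Suppose that $E_\rho$ is
proper on $\Teich$ and that every minimal surface is admissible. Then:
\begin{itemize}
\item some stable minimal surface $\tS\to\Hth$ is injective;
\item $\rho$ is a discrete embedding.
\end{itemize}
\end{thm4}

\subsection{Half-branches}
We begin by describing $\ZZ$ near $h=0$.

\begin{lem}\label{lem:arc}
A neighborhood in $\ZZ$ of a stable minimal surface $f$ is an arc of graphs
$f^t$ over $f=f^0$, which move with positive normal speed. Their mean curvature
$h(t)$ is a nonconstant analytic function. For small $t\ne0$, the surface $f^t$
is nondegenerate, of index $0$ if $h'(t)>0$ and of index $1$ if $h'(t)<0$.
\end{lem}

\begin{proof}
The analytic map $(u,h)\mapsto H(u)-h$ from $C^{2,\alpha}\times\R$ to
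$C^\alpha$ has derivative $\frac12Ju-h$ at the origin. If $\lambda_1>0$, this
derivative is onto, with kernel spanned by $(2J^{-1}1,1)$; and $J^{-1}1>0$ by
the maximum principle. If $\lambda_1=0$, it is onto because $\int\varphi\ne0$,
and its kernel is spanned by $(\varphi,0)$. In both cases the zero set is an
analytic arc with positive normal speed. The volume $V$ increases strictly
along it, so it injects into $\ZZ$. Its image is a neighborhood of $f$, since
nearby points of $\ZZ$ are graphs over $f$.

If $h(t)$ were constant, $f$ would be a non-isolated critical point of
$E_\rho$. The set of all such points is compact by
Proposition~\ref{prop:compact}. By admissibility and Lemma~\ref{lem:index},
each of them is stable; by analyticity, its whole arc consists of minimal
surfaces. Thus $V$ has no local maximum on this compact set, which must
therefore be empty.

Finally, the normal speed $v_t>0$ satisfies $J_tv_t=2h'(t)$. Pairing with the
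first eigenfunction shows that $\lambda_1(J_t)$ has the sign of $h'(t)$, which
is nonzero for small $t\neq0$. Also $\lambda_2(J_t)>0$ by continuity.
\end{proof}

An unstable minimal surface is nondegenerate, so near it $\ZZ$ is an arc
parametrized by $h$, consisting of nondegenerate surfaces of odd index. In
particular there are finitely many minimal surfaces. Each divides its arc into
two \emph{half-branches}, which we name as follows:
\begin{itemize}
\item At a stable surface, $t>0$ is \emph{upper} and $t<0$ is \emph{lower}.
\item At an unstable surface, $h<0$ is \emph{upper} and $h>0$ is \emph{lower}.
\end{itemize}
By Proposition~\ref{prop:compact}, for small $\epsilon$ the set
$\ZZ\cap\{0<|h|\le\epsilon\}$ is the disjoint union of the (suitably shortened)
half-branches, and $|h|$ maps each homeomorphically onto $(0,\epsilon]$.

The \emph{sign} of a half-branch is the local degree of the gradient of
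$F(\cdot,h)$ at its points. By Lemmas~\ref{lem:index} and~\ref{lem:arc}, it is
given by the following table.

\medskip
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & upper & lower\\ \hline
$h>0$ & $+1$ & $-1$\\ \hline
$h<0$ & $-1$ & $+1$\\ \hline
\end{tabular}
\end{center}
\medskip

\noindent
Note that positive half-branches occur only at stable surfaces.

\begin{lem}\label{lem:sum}
The signs of all half-branches add up to $2$.
\end{lem}

\begin{proof}
The function $E_\rho\ge0$ is proper and has finitely many critical points. So a
large sublevel set is a compact deformation retract of the contractible
manifold $\Teich$. By the Poincar\'e-Hopf theorem, the local degrees of the
gradient add up to $1$. Perturbing $h$ shows that the half-branches in
$\{h>0\}$ have total sign $1$, and so do those in $\{h<0\}$.
\end{proof}

\subsection{Matching half-branches}
Call a component of $\ZZ\cap\{h\ne0\}$ \emph{bounded} if $\sup|h|<1$ on it.

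\begin{lem}\label{lem:balance}
A bounded component contains equally many upper and lower half-branches.
\end{lem}

\begin{proof}
Suppose the component $C$ lies in $\{h>0\}$; the other case is symmetric. A
real-analytic set is locally connected, so $C$ is open and closed in
$\ZZ\cap\{h>0\}$. By Proposition~\ref{prop:compact}, $C\cap\{h\ge\epsilon\}$ is
a compact isolated set of zeros of the family of gradients. By homotopy
invariance, the total degree of its slice at height $h$ is independent of $h$.
The slice is empty for $h$ near $1$. So the signs of the half-branches in $C$
add up to zero, and the table gives the result.
\end{proof}

\begin{lem}\label{lem:order}
Suppose that the upper half-branch of a minimal surface $f$ and the lower
half-branch of a minimal surface $\hat f$ lie in the same component $C$ of
$\ZZ\cap\{h\ne0\}$. Then $f<\hat f$.
\end{lem}

\begin{proof}
By symmetry, assume $C\subset\{h>0\}$. Then $f$ is stable, and $f<f^t$ for small
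$t>0$. By Proposition~\ref{prop:persist}, $f<f'$ for every $f'\in C$.

If $\hat f$ is stable, then $f<\hat f^t<\hat f$ for small $t<0$, as desired.

Suppose $\hat f$ is unstable, and let $J,\lambda_1<0,\varphi$ refer to $\hat f$.
Its lower half-branch consists of the graphs of functions
$u_h=2hJ^{-1}1+O(h^2)$ with $h>0$. By \eqref{eq:jacobi}, for $0\le\tau\le1$,
\[
2H\big((1-\tau)u_h-\tau h\varphi\big)
=h\big(2(1-\tau)+\tau|\lambda_1|\varphi\big)+O(h^2).
\]
This is positive for all $\tau$ when $h$ is small. Let $f''$ be the graph of
$-h\varphi$. Lemma~\ref{lem:openclosed} gives $f<f''$. The normal segments from
$f''$ to $\hat f$ form a slab, so $f<\hat f$.
\end{proof}

\begin{prop}\label{prop:chain}
There is a stable minimal surface $f$ with the following property. For every
$R$, it is the top of a slab of thickness greater than $R$, and the bottom of
another.
\end{prop}

\begin{proof}
In each bounded component, match the upper half-branches bijectively with the
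lower ones, using Lemma~\ref{lem:balance}. Leave all other half-branches
unmatched. Form a directed graph whose vertices are the minimal surfaces, with
an edge from $f$ to $\hat f$ when the upper half-branch of $f$ is matched with
the lower half-branch of $\hat f$.

At most one edge enters each vertex and at most one leaves it. So the graph is a
disjoint union of directed paths (possibly single vertices) and cycles. Each
path has exactly two unmatched half-branches, and a cycle has none. Matched
half-branches have opposite signs. By Lemma~\ref{lem:sum}, there is therefore a
path $f_1\to\dots\to f_l$ both of whose unmatched half-branches are positive.
In particular $f_1$ and $f_l$ are stable. By Lemma~\ref{lem:order},
\[ f_1<\dots<f_l . \]

The upper half-branch of $f_l$ is positive and unmatched. So it lies in a
component $C\subset\{h>0\}$ on which $\sup h=1$. By
Proposition~\ref{prop:persist} and Lemma~\ref{lem:thick}, $f_l$ is the bottom of
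arbitrarily thick slabs. Gluing shows that the same is true of $f_1$. The mirror
argument, applied to the lower half-branch of $f_1$, shows that $f_1$ is the top
of arbitrarily thick slabs. Take $f=f_1$.
\end{proof}

\subsection{Discreteness}

\begin{proof}[Conclusion of proof of Theorem 4]
Let $f$ be as in Proposition~\ref{prop:chain}. Given distinct $z,z'\in\tS$,
choose $R$ larger than their distance in the metric induced by $f$. Glue the two
slabs along $f$ to obtain a slab $N$. In $\tN$, the point $z$ is at distance
more than $R$ from the boundary. So $\exp_z$ is defined on the tangent ball of
radius $R$, and maps it onto the metric ball $B(z,R)$. Since $D\circ\exp_z$ is an
exponential map of $\Hth$, the map $D$ is injective on $B(z,R)$. This ball
contains $z'$, so $f(z)\ne f(z')$.

Thus $f$ is injective. By equivariance, $\rho$ is faithful.

A non-elementary subgroup of $\PSLtC$ is discrete, is dense, or preserves a
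plane (consider the Lie algebra of its closure; see Sullivan~\cite{Sul}). Let
$U\subset\tS$ be a small disc about a point $z$.

Suppose $\rho(\Gamma)$ is dense. Choose $\gamma$ with $\rho(\gamma)$ close to a
quarter-turn about a geodesic tangent to the surface at $f(z)$. Then $f(U)$ and
$f(\gamma U)$ meet transversally, contradicting injectivity.

Suppose $\rho(\Gamma)$ preserves a plane. Reflection in this plane commutes with
$\rho$, so by uniqueness of harmonic maps $f$ takes values in the plane. Then
$f(U)$ is open in the plane. If $\rho(\gamma)$ is close to the identity, then
$f(\gamma z)\in f(U)$, whence $\gamma z\in U$. Only finitely many $\gamma$ have
this property, so $\rho(\Gamma)$ is discrete.
\end{proof}

\section{Closed surfaces}

In this section $\Gamma=\pi$, and $\rho$ is any representation satisfying the
BQ-conditions.

\subsection{Properness of the energy}
The following argument is the usual one; compare Goldman-Wentworth~\cite{GW}
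and Labourie~\cite{Lab}.

\begin{lem}\label{lem:proper}
$\rho$ is non-elementary and $E_\rho$ is proper.
\end{lem}

\begin{proof}
If $\rho$ fixes a point of $\Hth\cup\partial\Hth$, every commutator has
translation length zero, including those represented by separating simple
curves. If $\rho$ preserves a geodesic without fixing its ends, some standard
generator exchanges them and is elliptic. So $\rho$ is non-elementary.

Suppose $X$ contains an embedded annulus of modulus $M$ with core $\gamma$.
Applying the Cauchy-Schwarz inequality on each of its circles gives
\begin{equation}\label{eq:annulus}
E_\rho(X)\ge\tfrac12M\,\ell_\rho(\gamma)^2 .
\end{equation}
Let $E_\rho(X_n)$ be bounded. The BQ-conditions bound $\ell_\rho$ from below on
simple curves. By \eqref{eq:annulus} and the collar lemma, the systole of $X_n$
is bounded below. By Mumford's compactness theorem, $X_n=\phi_nY_n$ with
$\phi_n\in\Mod(S)$ and $Y_n$ in a compact set. Choose finitely many simple
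curves $\gamma_i$ whose common stabilizer in $\Mod(S)$ is finite. By
\eqref{eq:annulus}, the lengths $\ell_\rho(\phi_n\gamma_i)$ are bounded. The
BQ-conditions then leave finitely many possibilities for $\phi_n$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Lemma~\ref{lem:proper} and Theorem~4, $\rho$ is a discrete embedding. By the
work of Thurston and Bonahon~\cite{Bon}, a discrete embedding of $\pi$ which is
not quasi-Fuchsian has an accidental parabolic or a simply degenerate end. In
the first case some simple curve has length zero. In the second, infinitely many
simple curves have bounded length. Both violate the BQ-conditions.
\end{proof}

\subsection{Surfaces of least area}

\begin{lem}\label{lem:immersed}
A minimal surface at which $E_\rho$ attains its minimum is immersed and stable.
\end{lem}

\begin{proof}
The area of a smooth map is the infimum of its energies over all conformal
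structures. So such a surface $f$ has least area among equivariant maps. By the
theorem of Osserman~\cite{Oss} and Gulliver~\cite{Gul}, an area-minimizing
branched immersion in a Riemannian $3$-manifold has no true branch points. That
is, near a branch point $f(z)=G(z^m)$, where $G$ is a conformal embedding of a
disc.

Suppose there is a branch point. Let $\eta$ be a compactly supported smooth
function on that disc, equal to $1$ near $0$. For small $a\in\C$, replace $f$
near the branch point by
\[ f_a(z):=G\big(z^m+a\,\eta(z^m)\big). \]
This map has the same area as $f$. It is weakly conformal for a structure $X_a$
whose Beltrami coefficient depends holomorphically on $a$. Hence $X_a$ minimizes
$E_\rho$, and $f_a$ is its harmonic map. The branch value $G(a)$ takes
uncountably many values, so $a\mapsto X_a$ is not constant.

Thus the compact set of branched minimizers contains a nonconstant holomorphic
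disc through each of its points. Realize $\Teich$ as a domain in $\C^{3g-3}$ and
maximize the Euclidean norm on this set. The maximum principle shows that the
set is empty. Finally, an immersion of least area is stable.
\end{proof}

\begin{proof}[Proof of Corollary A]
If the minimal surface is unique, it minimizes $E_\rho$. It is admissible by
Lemma~\ref{lem:immersed}, and the Main Theorem applies.

Now let $g=2$, and let $f$ have least area. Stability, tested on the constant
function, and the Gauss-Bonnet theorem give
\[ \int(2-|A|^2)\ge0,\qquad\int\big(1+\tfrac12|A|^2\big)=4\pi . \]
Equality in the first would force $J1=0$, that is, $|A|^2\equiv2$. This is
impossible, because $A$ is the real part of a holomorphic quadratic differential
and so has a zero. Hence $\area(f)>2\pi$. By \eqref{eq:GB}, no minimal surface is
branched. If $\rho$ is not quasi-Fuchsian, some minimal surface is therefore
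immersed but not admissible. It has $\lambda_1<0$ and $\lambda_2\le0$.
\end{proof}

\section{The rank two free group}

Finally we prove Corollary B. Primitive elements of $\Ft=\langle X,Y\rangle$
correspond to essential nonperipheral simple curves on the once-punctured
torus. The characters satisfying the BQ-conditions form an open subset of the
character variety $\C^3$ (Tan-Wong-Zhang~\cite{TWZ}).

\subsection{Elliptic commutator}
Suppose $k=-2\cos(\pi/n)$. Then $\rho$ induces a representation of
\[ \Gamma=\Gamma_n:=\langle X,Y\mid[X,Y]^n\rangle, \]
the group of a torus with one cone point of order $n$. Here $\Teich$ is the
upper half-plane. We verify the hypotheses of Theorem~4.

Since $k\neq2$, the representation is irreducible. Since $X$ and $Y$ are
loxodromic, it is non-elementary. For each slope, the complement of the closed
flat geodesic through the cone point is an annulus whose modulus is the
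reciprocal of the extremal length. With these annuli, the proof of
Lemma~\ref{lem:proper} shows that $E_\rho$ is proper.

\begin{lem}
Every minimal surface $f$ is immersed.
\end{lem}

\begin{proof}
Let $m$ be the exponent in \eqref{eq:branch} at a lift of the cone point. The
induced metric on the torus has angle $2\pi m/n$ there. Let $b'$ be the total
order of branching at the other points of the torus. The total curvature is
$2\pi(m/n-1+b')$, and it is negative. So $b'=0$ and $m<n$.

Let $w=z^n$ be a flat coordinate on the torus near the cone point. Off this
point, the image of the constant vector field $\partial/\partial\mathsf{Re}(w)$
and the normal $\nu$ determine an oriented orthonormal frame of $\Hth$. This
gives an equivariant map from the universal cover of the punctured torus to
$\PSLtC$. Its lift to $\SLtC$ is equivariant under some lift of the
representation, and all lifts have the same commutator trace $k$.

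Near the cone point, $f$ is asymptotic to $(w^{m/n},0)$. Along a small loop
about $w=0$, the path of frames therefore approaches a rotation about the normal
through the total angle $2\pi(m/n-1)$. Hence
\[ k=2\cos\big(\pi(m/n-1)\big)=-2\cos(\pi m/n). \]
As $0<m<n$, this forces $m=1$.
\end{proof}

By Toledo~\cite{Tol}, the energy of equivariant harmonic maps into a space of
nonpositive Hermitian sectional curvature, such as $\Hth$, is plurisubharmonic
on Teichm\"uller space. So at a critical point of $E_\rho$ on $\Teich$, the two
eigenvalues of the Hessian have nonnegative sum. If one is negative, the other
is positive. By Lemma~\ref{lem:index}, every minimal surface is stable or
nondegenerate of index one. Theorem~4 now shows that $\rho$ is a discrete
embedding of $\Gamma_n$.

\subsection{Parabolic commutator}
Suppose $k=-2$. The commutator trace is a nonconstant holomorphic function on
$\C^3$, hence an open map. So $\rho$ is a limit of representations $\rho_n$ which
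satisfy the BQ-conditions and have commutator trace $-2\cos(\pi/n)$. By the
previous case, their images in $\PSLtC$ are non-elementary discrete groups
isomorphic to $\Gamma_n$.

By J\o rgensen-Klein~\cite{JK}, the limit group is discrete, and for large $n$
the correspondence of generators extends to a homomorphism from the limit group
onto $\Gamma_n$. A word which $\rho$ sends to the identity of $\PSLtC$ is
therefore trivial in $\Gamma_n$ for all large $n$. By Newman's spelling
theorem~\cite{New}, a nonempty reduced word which is trivial in $\Gamma_n$ has
length at least $4(n-1)$. Thus $\rho$ is faithful.

So $\rho$ is a discrete embedding with parabolic commutator. As in the proof of
the Main Theorem, the BQ-conditions exclude accidental parabolics and simply
degenerate ends, and $\rho$ is quasi-Fuchsian. This completes the proof of
Corollary~B.

\end{document}
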